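\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\cact}{\mathcal{C}act}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\om}{\Omega}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Mon}{\mathit{Mon}}
\newcommand{\MS}{\mathit{MS}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\Top}{\mathsf{Top}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Normalized cacti and homotopy transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

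\begin{document}

\begin{abstract}
We give a short proof of the theorem of Basualdo Bonatto, Chettih, Linton,
Raynor, Robertson and Wahl that normalized cacti form an $\infty$-operad.
Bracketed trees act by a single rule: compose in the McClure--Smith operad,
and apply one fixed deformation retraction at each bracket.
\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of Riemann surfaces can be modeled by spaces of metric graphs,
and the gluing of surfaces can be carried out on these graphs. The resulting
composition is associative on chains, but not on the spaces themselves
\cite{Egas}. The failure is already visible in genus zero, for \emph{cacti}.
These are treelike configurations of circles, called lobes, due to Voronov
\cite{V05} and, in the spineless form used here, to Kaufmann \cite{K05}.

Write $\cact^1(k)$ for the space of \emph{normalized} cacti, those with $k$
labeled lobes all of length one. To insert $y\in\cact^1(j)$ in the $i$th lobe
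of $x\in\cact^1(k)$, one stretches that lobe to length $j$ and glues it to the
outside of $y$. Kaufmann showed that this composition, which we denote
$x\star_i y$, is associative only up to homotopy \cite{K05}. Basualdo Bonatto,
Chettih, Linton, Raynor, Robertson and Wahl \cite{BCLRRW} proved that the
homotopies can be chosen coherently. They record the coherence in a
topological operad $B\OO$, whose operations are trees carrying nested,
weighted brackets. Our goal is a short proof of their main theorem
\cite[Theorem A]{BCLRRW}:

\begin{Th}[Theorem~\ref{thm:main}]\label{ThA}
There is a $B\OO$-algebra structure on the symmetric sequence
$\{\cact^1(k)\}_{k\ge0}$ whose binary compositions are the maps $\star_i$.
\end{Th}

We deduce it from a statement about arbitrary operads. By a \emph{normalizing
homotopy} on a topological operad $\pp$ with unit $\iota$ we mean a family of
$\Sigma_k$-equivariant homotopies $h_t\colon\pp(k)\to\pp(k)$, for $k\ge 0$ and
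$t\in[0,1]$, such that
\begin{equation}\label{eq:h}
h_0=\id,\qquad h_sh_t=h_{\max(s,t)},\qquad h_t(\iota)=\iota .
\end{equation}
No compatibility with the composition of $\pp$ is required.

\begin{Th}[Theorem~\ref{thm:transfer}]\label{ThB}
If $h$ is a normalizing homotopy on $\pp$, then the fixed points of $h_1$ form
a $B\OO$-algebra with binary compositions $h_1(x\circ_iy)$.
\end{Th}

The action composes in $\pp$, applies $h_t$ on closing a bracket of weight
$t$, and applies $h_1$ at the end. For cacti we take $\pp$ to be the
McClure--Smith operad $\MS$, whose elements are normalized cacti together with
a monotone parametrization $f\colon[0,1]\to[0,1]$ of the outside. The
composition $\star_i$ is that of $\MS$ followed by forgetting $f$, and $h_t$
truncates $f$ so that it lies within $1-t$ of the identity.

The same homotopy gives the dendroidal form of the theorem
\cite[Corollary 5.13]{BCLRRW}, and identifies the $\infty$-operad obtained.

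\begin{Th}[Corollary~\ref{cor:dendroidal}]\label{ThC}
The homotopy dendroidal space defined by the $B\OO$-algebra $\cact^1$ is
equivalent to the dendroidal nerve of $\MS$. This nerve is a reduced
dendroidal Segal space with values $\cact^1(n)$ on corollas and with inner
faces given by $\star_i$, both up to homotopy.
\end{Th}

\medskip

The proof in \cite{BCLRRW} also passes through a version of $\MS$, and
recovers $\star_i$ by forgetting a parametrization. There, each vertex and
each bracket receives its own correcting reparametrization, which depends on
the surrounding bracketing and is built by induction. These corrections are
matched under substitution of trees and then interpolated over the simplices
of $B\OO$. The dendroidal space comes from a homotopy Kan extension and a
fibrant replacement. None of these steps is needed below, because $h$ is
chosen once, with no reference to trees. From \cite{BCLRRW} we take only the
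definitions that enter the statements. Its results on general $B\OO$-algebras
and on the $W$-construction are neither used nor reproved.

Transferring structure to a deformation retract is an old idea, due to
Boardman and Vogt \cite{BV}, and the rule above is the topological form of the
familiar tree formula for $A_\infty$-algebras \cite{KS}. The identities
\eqref{eq:h} play the part of the side conditions imposed on a chain
contraction. The Boardman--Vogt theory, applied to the operad of operads
$\OO$ as in \cite{BM}, yields $W\OO$-algebras; for a recent use of transfer
for nonsymmetric homotopy operads, see Hoefel and Solomadin \cite{HS}. A
$B\OO$-algebra must in addition have a strict unit and strict symmetric group
actions, and we prove Theorem~\ref{ThB} directly. The operad $\MS$ is due to
McClure and Smith \cite{MS02,MS04}, and its description by parametrized cacti
to Salvatore \cite[Section 4]{Sal09}. Section~\ref{sec:MS} proves the part of
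that description we need. What we add is the observation that the theorem of
\cite{BCLRRW} is an instance of transfer, together with a retraction for which
the transfer formula respects all the relations of $B\OO$.

\section{Preliminaries on trees and bracketings}

This section fixes notation and recalls the definitions of
\cite[Sections 2--4]{BCLRRW}. Our operads are topological and symmetric, have
a unit $\iota$, and may have operations of arity zero.

\subsection{Trees}

Trees are finite, rooted and planar, and their vertices may have any arity
$\ge0$. We write $V(T)$ for the vertices of $T$, $L(T)$ for its leaves and
$\inn(v)$ for the incoming edges of a vertex $v$. The corolla $C_n$ has one
vertex and $n$ leaves, and the tree $\eta$ has one edge and no vertex. A
\emph{subtree} is either a single edge or a nonempty connected set of vertices
together with all adjacent edges. Given $v\in V(T)$, a tree $T'$ and a
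bijection $L(T')\cong\inn(v)$, the \emph{substitution} $T\bullet_vT'$ replaces
$v$ by $T'$. If $T'=\eta$, then $v$ is unary and is erased.

For a symmetric sequence $\QQ$ and a finite set $A$, let $\QQ(A)$ be the space
$\QQ(|A|)$ with its inputs named by the elements of $A$. The space of
\emph{decorations} of $T$ is
\[
\QQ[T]=\prod_{v\in V(T)}\QQ(\inn(v)).
\]
An operad $\pp$ has composition maps $\gamma_T\colon\pp[T]\to\pp(L(T))$, with
$\gamma_\eta=\iota$. By the operad axioms they do not depend on the planar
structure and are compatible with substitution.

\subsection{Weighted bracketings and the operad $B\OO$}\label{sec:BO}

A family of subtrees is \emph{nested} if any two of their vertex sets are
disjoint or comparable under inclusion. A \emph{bracketing} of $T$ is a nested
set of proper subtrees, called brackets, each having at least two vertices.
Bracketings form a finite poset $\B(T)$ under inclusion. A point of the
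realization $|\B(T)|$ is given by a chain $B_0\subset\dots\subset B_r$ and
numbers $1=t_0\ge\dots\ge t_r\ge0$. Giving weight $t_i$ to the brackets that
first appear in $B_i$, we view it as a \emph{weighted bracketing} $\mathbf t$,
in which brackets of weight $0$ may be omitted.

For $\mathbf t\in|\B(T)|$ and $\mathbf t'\in|\B(T')|$, the weighted bracketing
$\mathbf t\bullet_v\mathbf t'$ of $T\bullet_vT'$ is formed in two steps.
\begin{itemize}
\item[(1)] List, with their weights, the brackets of $\mathbf t'$ and the
brackets of $\mathbf t$, substituting $T'$ in those that contain $v$. If
$T'\ne\eta$, also list $T'$ with weight $1$.
\item[(2)] Discard the entries that have only one vertex or are the whole
tree. If a subtree is listed more than once, keep its largest weight.
\end{itemize}
When all weights are $1$, this is the map of posets of
\cite[Sections 3.2 and 4.1]{BCLRRW}. In general it is the realization of that
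map, because for each $s\in[0,1)$ it acts by that map on the sets of brackets
of weight greater than $s$.

\begin{definition}[{\cite[Section 3.2]{BCLRRW}}]
The $\mathbb N$-colored operad $B\OO$ has spaces of operations
\[
B\OO(n;m_1,\dots,m_k)=\coprod_T|\B(T)|,
\]
where $T$ runs over the isomorphism classes of planar trees with $n$ numbered
leaves and $k$ numbered vertices, of arities $m_1,\dots,m_k$. Composition is
the substitution just described.
\end{definition}

The numberings serve only to identify $\QQ(\inn(v))$ with $\QQ(m_i)$ and
$\QQ(L(T))$ with $\QQ(n)$. So to make a symmetric sequence $\QQ$ a
$B\OO$-algebra is to give continuous maps
\[
\lambda_T\colon|\B(T)|\times\QQ[T]\longrightarrow\QQ(L(T))
\]
that are natural for isomorphisms of trees, planar or not, are the identity
for corollas, and satisfy
\begin{equation}\label{eq:algebra}
\lambda_{T\bullet_vT'}(\mathbf t\bullet_v\mathbf t';\,x,x')
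=\lambda_T\big(\mathbf t;\,x,\lambda_{T'}(\mathbf t';x')\big).
\end{equation}
Here $x$ decorates the vertices of $T$ other than $v$, and $x'$ decorates
$T'$. A tree with two vertices has no brackets, and the maps $\lambda_T$ for
such trees are the \emph{binary compositions} of the algebra.

\subsection{Dendroidal spaces and nerves}\label{sec:nerves}

The dendroidal category $\om$ \cite{MW} has trees as objects. A morphism
$\alpha\colon S\to T$ is a map of edges that sends the outgoing edge of each
$v\in V(S)$ to the root of a subtree $\alpha(v)\subset T$, and $\inn(v)$
bijectively to the leaves of $\alpha(v)$. For $\beta\colon R\to S$, the
subtree $(\alpha\beta)(w)$ arises from $\beta(w)$ by substituting $\alpha(v)$
for each of its vertices $v$.

The topological category $\widetilde\om_0$ of \cite[Section 4.1]{BCLRRW} has
the same objects. A morphism is a morphism $\alpha$ of $\om$ together with a
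point $\mathbf t_v\in|\B(\alpha(v))|$ for each $v$, and the bracketings are
composed in $B\OO$ along the substitutions above. Forgetting them gives a
functor $\pi\colon\widetilde\om_0\to\om$. Inner faces and inclusions of
corollas have unique lifts along $\pi$.

Continuous functors $\om^{op}\to\Top$ and $\widetilde\om_0^{op}\to\Top$ are
called \emph{dendroidal} and \emph{homotopy dendroidal spaces}. Such a functor
$X$ is \emph{strictly reduced} if $X(\eta)=*$. It then satisfies the
\emph{strict}, respectively \emph{weak}, \emph{Segal condition} if the
restrictions to corollas $X(T)\to\prod_{v}X(C_{|\inn(v)|})$ are
homeomorphisms, respectively homotopy equivalences; compare \cite{CM}. The
projective fibrancy asked for in \cite{BCLRRW} is automatic in $\Top$.

A $B\OO$-algebra $\QQ$ has a nerve $\widetilde N\QQ$, given by
\[
\widetilde N\QQ(T)=\QQ[T],\qquad
\big((\alpha,\mathbf t)^*x\big)_v
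=\lambda_{\alpha(v)}\big(\mathbf t_v;\,x|_{\alpha(v)}\big).
\]
This respects the composite of $\alpha$ and $\beta$ by \eqref{eq:algebra},
applied at each vertex of $\beta(w)$. So $\widetilde N\QQ$ is a strictly
reduced homotopy dendroidal space, and its Segal maps are identities. For an
operad $\pp$, the same formula with $\gamma$ in place of $\lambda$ defines the
usual dendroidal nerve $N\pp\colon\om^{op}\to\Top$.

\section{$B\OO$-algebras from normalizing homotopies}

In this section $h$ is a normalizing homotopy on an operad $\pp$, and
$\QQ\subset\pp$ is the symmetric sequence of fixed points of $h_1$. By
\eqref{eq:h}, the map $h_1$ takes values in $\QQ$, and every $x\in\QQ$
satisfies $h_tx=h_th_1x=x$. Thus $h$ is a strong deformation retraction of
$\pp$ onto $\QQ$.

\subsection{The transferred action}

\begin{theorem}\label{thm:transfer}
The sequence $\QQ$ is a $B\OO$-algebra with binary compositions
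$h_1(x\circ_iy)$.
\end{theorem}

\begin{proof}
Fix $x\in\QQ[T]$. Consider any finite nested list of subtrees of $T$, each
with at least one vertex and with a weight in $[0,1]$. We allow repeated
entries, entries with a single vertex, and $T$ itself. The \emph{value} of the
list is computed as follows.
\begin{quote}
Go through the list, taking each subtree before those that strictly contain
it. At an entry $S$ of weight $t$, compose the current decorations of $S$ in
$\pp$, apply $h_t$, and collapse $S$ to one vertex decorated by the result. At
the end, compose along the remaining tree and apply $h_1$.
\end{quote}
The value lies in $\QQ(L(T))$. It does not depend on the order chosen: two
orders differ by exchanges of consecutive entries that are disjoint or equal
as subtrees, and the maps $h_t$ commute with one another. The value is also
unchanged if we
\begin{itemize}
\item[(a)] omit an entry of weight $0$, as $h_0=\id$ and $\pp$ is associative;
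\item[(b)] omit an entry with a single vertex $v$, as $h_tx_v=x_v$;
\item[(c)] omit an entry equal to $T$, as $h_1h_t=h_1$;
\item[(d)] replace two copies of a subtree by one copy with the larger weight,
as $h_sh_t=h_{\max(s,t)}$.
\end{itemize}

Define $\lambda_T(\mathbf t;x)$ to be the value of the list of brackets of
$\mathbf t$. This is well defined by (a). It is continuous, since over each of
the finitely many closed simplices of $|\B(T)|$ it is a fixed composite of
operad compositions and homotopies. It is natural in $T$ because $h$ is
equivariant. For a corolla it is $h_1x=x$, for a tree with two vertices it is
$h_1(x\circ_iy)$, and $\lambda_\eta=h_1\iota=\iota$.

It remains to check \eqref{eq:algebra}. By (b), (c) and (d), step (2) in the
definition of $\mathbf t\bullet_v\mathbf t'$ does not change the value. So the
left side of \eqref{eq:algebra} is the value of the list made in step (1).

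If $T'\neq\eta$, take first the brackets of $\mathbf t'$ and then the entry
$T'$, which has weight $1$. This collapses $T'$ to the vertex $v$, decorated
by $\lambda_{T'}(\mathbf t';x')$. What remains is the tree $T$ with the list
$\mathbf t$, and its value is the right side.

If $T'=\eta$, the right side has the decoration $\iota$ at $v$, and the list
on the left is $\mathbf t$ with $v$ erased. Evaluate the two lists in the same
order. Every bracket has a vertex other than $v$, so the computations agree
step by step, except that the right side carries the extra vertex decorated by
$\iota$. That vertex disappears, by the unit law in $\pp$, in the first
composition that involves it.
\end{proof}

\begin{example}
For a linear tree with three vertices, decorated by $x,y,z$ from the root up,
$|\B(T)|$ consists of two intervals joined at weight $0$. They act by the
paths
\[
t\mapsto h_1\big(h_t(x\circ_iy)\circ_{i+j-1}z\big)
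\qquad\text{and}\qquad
t\mapsto h_1\big(x\circ_ih_t(y\circ_jz)\big).
\]
These agree at $t=0$ because $\pp$ is associative, and they end at the two
iterated binary compositions in $\QQ$.
\end{example}

\subsection{Comparing the nerves}

The next result shows that the operad $\pp$ itself rectifies $\QQ$. It is not
needed for Theorem~\ref{ThA}.

\begin{prop}\label{prop:zigzag}
There are maps of homotopy dendroidal spaces
$\widetilde N\QQ\to Z\leftarrow\pi^*N\pp$ that are homotopy equivalences at
every tree.
\end{prop}

\begin{proof}
For $s\in[0,1]$, the homotopy $t\mapsto h_{\min(s,t)}$ again satisfies
\eqref{eq:h}. So Theorem~\ref{thm:transfer} makes the fixed points of $h_s$ a
$B\OO$-algebra $\QQ_s$, by a formula that is jointly continuous in $s$ and the
other variables. Letting $h$ act on decorations at every vertex, the nerves
$\widetilde N\QQ_s$ therefore assemble into a homotopy dendroidal space
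\[
Z(T)=\{(s,x)\in[0,1]\times\pp[T]\ :\ h_sx=x\}.
\]
Its slice at $s=1$ is $\widetilde N\QQ$, and its slice at $s=0$ is
$\pi^*N\pp$. By \eqref{eq:h}, the maps
\[
(s,x)\mapsto(\max(s,r),\,h_rx)\qquad\text{and}\qquad
(s,x)\mapsto(\min(s,1-r),\,x),\qquad r\in[0,1],
\]
preserve $Z(T)$. They are deformation retractions onto these two slices.
\end{proof}

\section{The infinity operad structure on normalized cacti}

We first place normalized cacti inside the operad $\MS$. We then write down a
normalizing homotopy on $\MS$ whose fixed points are the normalized cacti.

As in \cite[Section 5.1]{BCLRRW}, we use Salvatore's model
\cite[Definition 4.1]{Sal09}. It describes a cactus by its outside circle,
cut open at the basepoint and scaled to $I=[0,1]$, and records which part runs
along which lobe. We write $\ell$ for length.

\begin{definition}\label{def:cacti}
For $k\ge1$, a point $x\in\cact^1(k)$ is a partition of $I$ into parts
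$I_1(x),\dots,I_k(x)$ of length $1/k$ with disjoint interiors, each a finite
union of nondegenerate closed intervals, such that
\begin{itemize}
\item[$(*)$] the labels of the intervals, read from left to right, contain no
subsequence $abab$ with $a\ne b$.
\end{itemize}
The metric is $d(x,y)=1-\sum_a\ell(I_a(x)\cap I_a(y))$, and $\Sigma_k$
permutes the labels. The space $\cact^1(0)$ is a point.

Let $x\in\cact^1(k)$ and $y\in\cact^1(j)$, with $n=k+j-1\geq1$. To form
$x\star_iy\in\cact^1(n)$, rescale $I$ uniformly on each part of $x$, so that
$I_i(x)$ gets length $j/n$ and every other part gets length $1/n$. Then
subdivide the rescaled $I_i(x)$, with its intervals laid end to end, in the
proportions given by $y$. For $j=0$ this contracts the $i$th lobe.
\end{definition}

\subsection{Parametrized cacti}\label{sec:MS}

Let $\Mon$ be the space of continuous, weakly increasing maps $f\colon I\to I$
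that fix $0$ and $1$, with the uniform metric. Such maps are surjective, and
$U(f)=f^{-1}\big((0,1)\big)$ is an open interval. We write composition of maps
as juxtaposition. The spaces $\Mon^k$, $k\ge0$, form an operad with unit $\id$
and compositions
\[
p\circ_iq=(p_1,\dots,p_{i-1},\,q_1p_i,\dots,q_jp_i,\,p_{i+1},\dots,p_k).
\]

\begin{definition}
Two maps $f,g\in\Mon$ are \emph{unlinked} if $f$ is constant on $U(g)$ or $g$
is constant on $U(f)$. Let $\MS(k)\subset\Mon^k$ be the subspace of tuples
whose coordinates are pairwise unlinked. For $k\geq1$, the \emph{mean} of
$p\in\MS(k)$ is $\mu(p)=\frac1k\sum_ap_a\in\Mon$.
\end{definition}

\begin{lemma}\label{lem:operad}
The spaces $\MS(k)$ form a suboperad of $\{\Mon^k\}_{k\ge0}$.
\end{lemma}

\begin{proof}
They contain the unit and are stable under permutations. Let $p,q\in\MS$, and
note that $U(q_bp_i)=p_i^{-1}U(q_b)\subset U(p_i)$. If $q_a$ is constant on
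$U(q_b)$, then $q_ap_i$ is constant on $U(q_bp_i)$. If $p_a$ is constant on
$U(p_i)$, then it is constant on $U(q_bp_i)$. If $p_i$ is constant on
$U(p_a)$, then so is $q_bp_i$. Hence the coordinates of $p\circ_iq$ are
pairwise unlinked.
\end{proof}

\begin{lemma}\label{lem:embed}
For $k\ge1$, the functions $x_a(u)=k\,\ell(I_a(x)\cap[0,u])$ define an
equivariant homeomorphism from $\cact^1(k)$ onto
$\{p\in\MS(k):\mu(p)=\id\}$.
\end{lemma}

\begin{proof}
Take any partition $x$ into parts of length $1/k$, not yet assuming $(*)$. The
functions $x_a$ lie in $\Mon$, determine $x$, and have mean $\id$. The
interval $U(x_a)$ runs from the first to the last point of $I_a(x)$, so $x_b$
is nonconstant on it exactly when $aba$ occurs among the labels. Both $aba$
and $bab$ occur if and only if $abab$ or $baba$ does. So $(*)$ holds if and
only if the $x_a$ are pairwise unlinked.

Conversely, let $p\in\MS(k)$ have mean $\id$, and cut $I$ into open intervals
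at the endpoints of the $U(p_a)$. A coordinate $p_a$ can be nonconstant on one
of these intervals $J$ only if $J\subset U(p_a)$. As the coordinates are
unlinked, at most one is nonconstant on $J$. As the mean is $\id$, exactly one
is, and it has slope $k$. Labeling $J$ by that coordinate gives a partition
whose functions are the $p_a$.

Finally, $\|x_a-y_a\|\le k\,d(x,y)$. In the other direction,
$k\,\ell(I_a(x)\cap I_a(y))$ is the sum of the increments of $y_a$ over the
finitely many intervals of $I_a(x)$. So $d(x,y)\to0$ when each $y_a$ tends
uniformly to $x_a$.
\end{proof}

From now on we regard $\cact^1(k)$ as a subspace of $\MS(k)$. In arity zero
both spaces are a point.

\begin{lemma}\label{lem:split}
For $k\ge1$, every $p\in\MS(k)$ factors uniquely as
$p=\bar pf=(\bar p_1f,\dots,\bar p_kf)$ with $\bar p\in\cact^1(k)$ and
$f\in\Mon$, and this gives a homeomorphism
$\MS(k)\cong\cact^1(k)\times\Mon$. For normalized cacti $x$ and $y$ we have
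$\overline{x\circ_iy}=x\star_iy$.
\end{lemma}

\begin{proof}
For $x\in\cact^1(k)$ and $f\in\Mon=\MS(1)$, the tuple $xf=f\circ_1x$ lies in
$\MS(k)$ and has mean $f$. So, given $p$, we must take $f=\mu(p)$. Since all
coordinates of $p$ are increasing,
\[
|p_a(u)-p_a(u')|\le k\,|f(u)-f(u')|.
\]
As $f$ is onto, $p_a=\bar p_af$ for a unique $\bar p_a\in\Mon$, which is
$k$-Lipschitz. The $\bar p_a$ have mean $\id$, and they are pairwise unlinked
because $U(\bar p_a)=f(U(p_a))$. Thus $\bar p\in\cact^1(k)$. For a second
element $q=\bar qg$ we have
\[
\|\bar p-\bar q\|=\|\bar pf-\bar qf\|
\le\|p-q\|+\|\bar qg-\bar qf\|\le(1+k)\|p-q\|,
\]
so $p\mapsto\bar p$ is continuous, as are $\mu$ and $(x,f)\mapsto xf$.

Now let $p=x\circ_iy$, with $x\in\cact^1(k)$, $y\in\cact^1(j)$ and
$n=k+j-1\ge1$; for $n=0$ there is nothing to prove. Since $\sum_by_b=j\id$,
\[
\mu(p)=\frac1n\Big(jx_i+\sum_{a\ne i}x_a\Big).
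\]
This map has slope $jk/n$ on $I_i(x)$ and $k/n$ elsewhere, so it is the
rescaling of Definition~\ref{def:cacti}. The parts of $\bar p$ are the images
under $\mu(p)$ of the intervals on which the coordinates of $p$ strictly
increase. For $x_a$ these intervals make up $I_a(x)$, and for $y_bx_i$ they
make up the portion of $I_i(x)$ that $x_i$ carries onto $I_b(y)$. Their images
are the parts of $x\star_iy$.
\end{proof}

\subsection{The action of bracketed trees}

\begin{theorem}\label{thm:main}
The symmetric sequence $\{\cact^1(k)\}_{k\geq0}$ is a $B\OO$-algebra with
binary compositions $\star_i$.
\end{theorem}

\begin{proof}
For $f\in\Mon$ and $t\in[0,1]$, let $f^t(u)$ be the point of the interval
$[u-(1-t),\,u+(1-t)]$ nearest to $f(u)$:
\[
f^t(u)=\max\big(u-(1-t),\ \min(f(u),\,u+(1-t))\big).
\]
The map $f^t$ is increasing and fixes $0$ and $1$, so it lies in $\Mon$, and
it depends continuously on $(t,f)$. We have $f^0=f$, $f^1=\id$ and
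$\id^t=\id$. Projecting successively onto two nested intervals, in either
order, amounts to projecting onto the smaller one. Hence
$(f^t)^s=f^{\max(s,t)}$.

Using Lemma~\ref{lem:split}, define $h_t$ on $\MS(k)$ for $k\ge1$ by
\[
h_t(xf)=xf^t,\qquad x\in\cact^1(k),\ f\in\Mon,
\]
and let $h_t$ be the identity on $\MS(0)$. This is equivariant, since
$\Sigma_k$ acts only on $x$, and it satisfies \eqref{eq:h} by the identities
above. So $h$ is a normalizing homotopy with $h_1(p)=\bar p$. The fixed points
of $h_1$ are the normalized cacti, and $h_1(x\circ_iy)=x\star_iy$ by
Lemma~\ref{lem:split}. Theorem~\ref{thm:transfer} completes the proof.
\end{proof}

\begin{remark}
We truncate $f$, instead of moving it to $\id$ along a straight line, because
of the unit. Erasing a unary vertex can make two brackets coincide, and $B\OO$
then keeps the larger of their weights. Note also that the positive arities
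form a subalgebra, so the theorem holds as well with the convention
$\cact^1(0)=\emptyset$.
\end{remark}

\begin{cor}\label{cor:dendroidal}
Let $X=\widetilde N\cact^1$ and $Y=N\MS$.
\begin{itemize}
\item[(i)] $X$ is a strictly reduced homotopy dendroidal space satisfying the
strict Segal condition. It has $X(C_n)=\cact^1(n)$, and inner faces act by the
compositions $\star_i$.
\item[(ii)] $Y$ is a strictly reduced dendroidal space satisfying the strict,
hence the weak, Segal condition. It has $Y(C_n)\simeq\cact^1(n)$, and under
these equivalences inner faces act by maps homotopic to the $\star_i$.
\item[(iii)] There are maps $X\to Z\leftarrow\pi^*Y$ of homotopy dendroidal
spaces that are homotopy equivalences at every tree.
\end{itemize}
\end{cor}

\begin{proof}
By Section~\ref{sec:nerves}, both nerves are strictly reduced and their Segal
maps are identities. With Theorem~\ref{thm:main}, this gives (i). For (ii),
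applying $h$ at every vertex deformation retracts $Y(T)$ onto $X(T)$. For an
inner face $\partial\colon S\to T$, the restriction of $h_1\circ Y(\partial)$
to $X(T)$ is $X(\partial)$, by the definition of the action. Statement (iii)
is Proposition~\ref{prop:zigzag}.
\end{proof}

\end{document}
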